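\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathptmx}
\usepackage[inline]{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\alt}{\mathcal{A}}
\newcommand{\md}[1]{\lvert #1 \rvert}
\newcommand{\DD}[2]{\operatorname{D}_{#1 \mid #2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
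\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Invariant rings of permutation groups via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ permute the variables of a polynomial ring $S$ over a field.
A theorem of Maithani determines the canonical module, the $a$-invariant, and the quasi-Gorenstein property of $S^G$, decides when $S^G$ is a direct summand of $S$, and shows that the differential operators on $S^G$ lift to the integers.
We give a short proof of the whole theorem.
Hermite interpolation along a single orbit takes the place of the Dedekind different, ramification theory, and modules of principal parts.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a subgroup $G$ of the symmetric group $\sym_n$, and let $G$ act on $S \coloneqq k[x_1,\ldots,x_n]$ by $\sigma(x_i) \coloneqq x_{\sigma(i)}$.
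When the characteristic divides $\md{G}$, one cannot average over the group, and $S^G$ may fail to be Cohen--Macaulay or a direct summand of $S$.
The orbit sums of monomials nevertheless form a basis of $S^G$ over every field, so one may ask how much of the structure of this ring depends on $k$.
The purpose of this paper is to give a simpler proof of the following answer, due to Maithani \cite{Maithani}.

\begin{thm*}[Maithani]
For a ring $A$, write $S_A \coloneqq A[x_1,\ldots,x_n]$.
Suppose that $G$ contains exactly $c$ transpositions, and that these generate the subgroup $N$.
Write $\fm \subset S$ and $\fn \subset S^G$ for the homogeneous maximal ideals, and $\simeq$ for isomorphism of graded $k$-vector spaces.

For $\chr(k) \neq 2$:
\begin{enumerate}[label=(\arabic*), nosep]
\item $H^n_\fm(S)^G \simeq H^n_\fn(S^G)$, and the Hilbert function of $H^n_\fn(S^G)$ is the same as over $\QQ$;
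\item $\omega_{S^G} \cong S^G_{\sign}(-n)$;
\item $a(S^G) = a(S_\QQ^G) = \deg \Hilb(S^G)$;
\item $S^G$ is quasi-Gorenstein $\iff$ $S_\QQ^G$ is quasi-Gorenstein $\iff$ $a(S^G) = -(c+n)$, a condition that can be read off from Molien's formula.
\end{enumerate}

For $\chr(k) = 2$:
\begin{enumerate}[label=(\arabic*), nosep]
\item $H^n_\fm(S)^G \simeq H^n_\fn(S^G)(-c)$;
\item $\omega_{S^G} \cong S^G(-c-n)$;
\item $a(S^G) = -(c+n)$;
\item $S^G$ is quasi-Gorenstein.
\end{enumerate}

For every $k$:
\begin{enumerate}[label=(\arabic*), nosep, start=5]
\item $S^G$ is a direct summand of the $S^G$-module $S$ if and only if $\chr(k) \nmid \md{G/N}$;
\item extension of scalars gives an isomorphism $\DD{S_\ZZ^G}{\ZZ} \otimes_\ZZ k \to \DD{S^G}{k}$ of rings of differential operators.
\end{enumerate}
\end{thm*}

The six parts appear below as
\begin{enumerate*}[label=(\arabic*)]
\item Corollary~\ref{cor:hilbert};
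\item Corollary~\ref{cor:canonical};
\item Corollary~\ref{cor:a};
\item Theorem~\ref{thm:qgor} and Corollary~\ref{cor:qgor};
\item Theorem~\ref{thm:split};
\item Corollary~\ref{cor:lift}.
\end{enumerate*}

The proof in \cite{Maithani} draws on several general theories.
Parts (1)--(4) rest on Broer's description of the canonical module through the Dedekind different, and on a formula for the different \cite[Corollary~7 and \S2.6]{Broer}; the later work \cite{MSW} on anticanonical modules takes the same route.
Part (5) is deduced from Broer's splitting criterion \cite[Theorem~2]{Broer}.
Part (6) uses extensions that are \'etale in codimension one, modules of principal parts, and reflexivity, following \cite{BJN}.

We use none of these.
We first write $S^G = k[y_1,\ldots,y_n]^\Gamma$, where $\Gamma$ is a complement of $N$ in $G$ that permutes the $y_i$ exactly as it permutes the $x_i$.
Since $\Gamma$ has no transpositions, the points $(y_{\sigma(1)},\ldots,y_{\sigma(n)})$, for $\sigma \in \Gamma$, remain distinct modulo every prime element.
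By the Chinese remainder theorem, the Taylor coefficients of a polynomial at these points are then linearly independent modulo every prime element (Lemma~\ref{lem:independence}).
This one fact drives all six parts.
Its main consequence, Theorem~\ref{thm:transfer}, says that every differential operator from the polynomial ring to the invariant ring is a differential operator on the polynomial ring followed by the transfer.
Parts (5) and (6) follow from this in a few lines, and the argument works over $\ZZ$ without change.
Apart from basic commutative algebra and the fundamental theorem on symmetric polynomials, we quote only the textbook facts stated in Section~\ref{sec:prelim}.

Several ingredients have earlier sources.
The passage to $S^N$ is used for (5) and (6) in \cite[\S6]{Maithani}; the complement $\Gamma$, which lets us use it for (1)--(4) as well, is familiar from normalisers of parabolic subgroups \cite{Howlett}.
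For operators of order zero, Lemma~\ref{lem:independence} is Dedekind's lemma on characters, and Theorem~\ref{thm:transfer} is a form of a theorem of Auslander \cite{Auslander}.
The comparison of local cohomology modules in Theorem~\ref{thm:canonical} follows Goel, Jeffries, and Singh \cite[Theorem~3.1 and Remark~3.2]{GJS}, who extend work of Peskin \cite{Peskin}; we give shorter proofs of its two inputs, which concern the image and the kernel of the transfer.
Theorem~\ref{thm:qgor} is a version of criteria of Watanabe \cite{Watanabe}, Broer \cite{Broer}, and Braun \cite{Braun}.
Over a field, Theorem~\ref{thm:operators} is due to Kantor \cite{Kantor} in characteristic zero, and is \cite[Corollary~8.2]{Maithani} in general.
Our contribution is the interpolation argument, and the derivation of the entire theorem from it.

\section{Preliminaries} \label{sec:prelim}

From now on, $A$ is either $\ZZ$ or a field, and $\alt_n$ is the alternating group.
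We regard $\sign$ as taking values in $A^\times$, so that it is trivial in characteristic two.
If $G$ acts on a module $M$, then $M^G_{\sign}$ consists of the $f \in M$ with $\sigma(f) = \sign(\sigma) f$ for all $\sigma \in G$.
Gradings are shifted by the rule $[M(i)]_j = [M]_{i+j}$.

\subsection{Orbit sums} \label{ssec:orbits}

Suppose that $G$ permutes a basis of a free $A$-module $M$.
Comparing coefficients shows that the orbit sums form a basis of $M^G$.
Likewise, when $A$ is a field, $M^G_{\sign}$ has a basis of signed orbit sums, one for each orbit whose stabilisers lie in the kernel of $\sign$.
Applied to the monomials, this shows that $S_\ZZ^G \otimes_\ZZ k = S^G$, that $\Hilb(S^G)$ does not depend on $k$, and that $\Hilb(S^G_{\sign})$ does not depend on $k$ as long as $\chr(k) \neq 2$.
Molien's formula over $\QQ$ \cite[\S2.5]{Benson} therefore gives
\begin{equation} \label{eq:molien}
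\Hilb(S^G,t) = \frac{1}{\md{G}} \sum_{\sigma \in G} \frac{1}{\det(1-t\sigma)},
\qquad
\Hilb(S^G_{\sign},t) = \frac{1}{\md{G}} \sum_{\sigma \in G} \frac{\sign(\sigma)}{\det(1-t\sigma)}
\end{equation}
in $\QQ(t)$, the second for $\chr(k) \neq 2$.
The degree of a rational function is the degree of its numerator minus that of its denominator.

\subsection{Local cohomology} \label{ssec:lc}

Let $R$ be a finitely generated $\NN$-graded $k$-algebra of dimension $n$, with $[R]_0 = k$ and homogeneous maximal ideal $\fn$.
The \emph{canonical module} $\omega_R$ is the graded $k$-dual of $H^n_\fn(R)$, and $-a(R)$ is the least degree in which $\omega_R$ is nonzero.
The ring is \emph{quasi-Gorenstein} if $\omega_R$ is isomorphic to a shift of $R$.

We need three standard facts; see \cite{24Hours}.
First, if $M$ is a finitely generated $R$-module, then $H^i_\fn(M) = 0$ for $i > \dim M$; in particular, $H^n_\fn$ is right exact on such modules.
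Second, if $R \subset P$ is a finite graded extension, then $H^n_\fn(P)$ is also the local cohomology of $P$ at its own homogeneous maximal ideal.
Third, if $P = k[z_1,\ldots,z_n]$ with $\deg z_i = d_i > 0$, then this module has as a basis the \v{C}ech classes
\[
\eta_\alpha \coloneqq \left[ \frac{1}{z_1^{\alpha_1+1} \cdots z_n^{\alpha_n+1}} \right], \qquad \alpha \in \NN^n.
\]
Reordering the denominators of a \v{C}ech class multiplies it by the sign of the reordering \cite[Theorem~4.18]{Kunz}.
So a degree-preserving permutation $\sigma$ of the variables acts by
\begin{equation} \label{eq:action}
\sigma(\eta_\alpha) = \sign(\sigma)\, \eta_{\sigma\alpha},
\qquad \text{where } z^{\sigma\alpha} \coloneqq \sigma(z^\alpha).
\end{equation}
Let $\langle f,\eta \rangle$ be the coefficient of $\eta_0$ in $f\eta$.
The monomials $z^\alpha$ and the classes $\eta_\alpha$ are dual bases for this pairing, which identifies $\omega_P$ with $P(-\sum d_i)$.
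By \eqref{eq:action},
\begin{equation} \label{eq:pairing}
\langle f, \sigma(\eta) \rangle = \sign(\sigma) \langle \sigma^{-1}(f), \eta \rangle.
\end{equation}

\subsection{Differential operators}

Let $R$ be a commutative $A$-algebra, and $T \colon M \to M'$ an $A$-linear map of $R$-modules.
For $r \in R$, set $[T,r](f) \coloneqq T(rf) - rT(f)$.
The map $T$ is a \emph{differential operator} of order at most $m$ if $[\cdots[[T,r_0],r_1],\ldots,r_m] = 0$ for all $r_0,\ldots,r_m \in R$.
The differential operators of all orders form the set $\DD{R}{A}(M,M')$, and $\DD{R}{A} \coloneqq \DD{R}{A}(R,R)$.

On a polynomial ring $B = A[y_1,\ldots,y_n]$, define operators $\partial^\beta$ by the Taylor expansion
\[
f(y+u) = \sum_{\beta \in \NN^n} (\partial^\beta f)(y)\, u^\beta.
\]
The operators $y^\alpha \partial^\beta$ form an $A$-basis of $\DD{B}{A}$ \cite[Th\'eor\`eme~16.11.2]{EGA}.
A permutation $\sigma$ of the variables permutes this basis by conjugation, as $\sigma \circ y^\alpha \partial^\beta \circ \sigma^{-1} = y^{\sigma\alpha} \partial^{\sigma\beta}$.

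\section{Young subgroups} \label{sec:young}

Write $i \sim j$ if $i = j$ or $(i\ j) \in G$.
A conjugate of a transposition is a transposition, so this is an equivalence relation on $\{1,\ldots,n\}$ whose classes, called \emph{blocks}, are permuted by $G$.
The group $N$ is the product of the symmetric groups of the blocks.
Define the subgroup
\[
\Gamma \coloneqq \{\sigma \in G : \sigma \text{ is increasing on each block}\}.
\]
If $i$ is the $d_i$-th smallest element of its block, let $y_i \in S_A$ be the elementary symmetric polynomial of degree $d_i$ in the variables of that block.
Finally, set
\[
B \coloneqq S_A^N, \qquad R \coloneqq S_A^G, \qquad \theta \coloneqq \prod_{i<j,\ i \sim j} (x_j - x_i).
\]
This notation is kept for the rest of the paper.

\begin{prop} \label{prop:young}
\leavevmode
\begin{enumerate}[label=(\alph*), nosep]
\item We have $G = N \rtimes \Gamma$, and $\Gamma$ contains no transpositions.
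\item The ring $B$ is the polynomial ring $A[y_1,\ldots,y_n]$, with $\sum \deg y_i = c+n$. Each $\sigma \in \Gamma$ acts by $\sigma(y_i) = y_{\sigma(i)}$, and $R = B^\Gamma$.
\item If $A = k$ and $\chr(k) \neq 2$, then $S^G_{\sign} = \theta B^\Gamma_{\sign} \cong B^\Gamma_{\sign}(-c)$.
\item The inclusion $B \subset S_A$ splits $B$-linearly.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The subgroup $N$ is normal, and for each $\sigma \in G$, exactly one $\nu \in N$ makes $\sigma\nu$ increasing on every block.
The transpositions of $G$ lie in $N$, and hence outside $\Gamma$.

(b) Apply the fundamental theorem on symmetric polynomials to one block at a time.
A block of size $m$ contributes $\binom{m}{2} + m$ to the sum of the degrees, and $\binom{m}{2}$ to $c$.
An element $\sigma \in \Gamma$ maps the block of $i$ onto that of $\sigma(i)$ in an order-preserving way, so $d_{\sigma(i)} = d_i$ and $\sigma(y_i) = y_{\sigma(i)}$.
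The last claim follows from (a).

(c) The polynomial $\theta$ has degree $c$, lies in $S^N_{\sign}$, and is fixed by $\Gamma$.
Any $f \in S^G_{\sign}$ vanishes upon setting $x_i = x_j$ for distinct $i \sim j$, and so is divisible by $\theta$.
Thus division by $\theta$ identifies $S^G_{\sign}$ with $(S^N)^\Gamma_{\sign}$.

(d) We use the classical divided difference operator \cite{Demazure}.
Put $\mu \coloneqq \prod x_i^{d_i-1}$, and for $f \in S_A$, consider
\[
\frac{1}{\theta} \sum_{\nu \in N} \sign(\nu)\, \nu(\mu f).
\]
The sum is divisible by $\theta$, because the terms for $\nu$ and $(i\ j)\nu$ cancel upon setting $x_i = x_j$.
The quotient is $N$-invariant and $B$-linear in $f$.
For $f = 1$, it equals $1$ by the Vandermonde determinant.
\end{proof}

\section{Interpolation along an orbit} \label{sec:interpolation}

We begin with Hermite interpolation in several variables.

\begin{lem} \label{lem:hermite}
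Let $F$ be a field, and let $p_1,\ldots,p_s$ be distinct points of $F^n$, with maximal ideals $\fq_1,\ldots,\fq_s$ in $F[X] \coloneqq F[X_1,\ldots,X_n]$.
The functionals $g \mapsto (\partial^\beta g)(p_i)$ on $F[X]$ are linearly independent over $F$.
Their span contains every $F$-linear functional that vanishes on a power of $\bigcap \fq_i$.
\end{lem}

\begin{proof}
The Chinese remainder theorem gives $F[X]/(\bigcap \fq_i)^e \cong \prod F[X]/\fq_i^e$ for each $e \ge 1$.
The functionals with $\md{\beta} < e$ form the basis dual to the bases $\{(X-p_i)^\beta : \md{\beta} < e\}$ of the factors.
\end{proof}

For $\sigma \in \Gamma$, let $p_\sigma \coloneqq (y_{\sigma(1)},\ldots,y_{\sigma(n)}) \in B^n$.
View each $f \in B$ as a polynomial in the $y_i$, and write $f(X)$ for the same polynomial in new variables $X_i$.
Then $\sigma(f) = f(p_\sigma)$, and so
\begin{equation} \label{eq:taylor}
(\sigma \circ \partial^\beta)(f) = (\partial^\beta f)(p_\sigma).
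\end{equation}
In other words, the operator $\sigma\partial^\beta$ extracts a Taylor coefficient at $p_\sigma$.

\begin{lem} \label{lem:independence}
Let $\pi \in B$ be zero or a prime element.
If a finite sum $\sum_{\sigma \in \Gamma,\, \beta \in \NN^n} b_{\sigma,\beta}\, \sigma\partial^\beta$, with $b_{\sigma,\beta} \in B$, maps $B$ into $\pi B$, then every $b_{\sigma,\beta}$ lies in $\pi B$.
\end{lem}

\begin{proof}
Suppose that $p_\sigma \equiv p_\tau \pmod{\pi}$ with $\sigma \neq \tau$, and put $\rho \coloneqq \tau\sigma^{-1}$.
Then $\pi$ divides $y_j - y_{\rho(j)}$ for all $j$.
As $\rho$ is neither the identity nor a transposition, these differences include two nonassociate primes, which is impossible.
So the $p_\sigma$ are distinct as points over $F \coloneqq \Frac(B/\pi B)$.

By \eqref{eq:taylor}, the functional $g \mapsto \sum b_{\sigma,\beta} (\partial^\beta g)(p_\sigma)$ on $F[X]$ vanishes on every monomial.
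By Lemma~\ref{lem:hermite}, its coefficients are zero in $F$.
\end{proof}

The \emph{transfer} is the $R$-linear map $\Tr \coloneqq \sum_{\sigma \in \Gamma} \sigma \colon B \to R$.

\begin{thm} \label{thm:transfer}
Every $T \in \DD{R}{A}(B,R)$ equals $\Tr \circ\, \partial$ for a unique $\partial \in \DD{B}{A}$.
\end{thm}

\begin{proof}
Let $T$ have order at most $m$, and let $K \coloneqq \Frac(B)$.
Define a $K$-linear functional $\lambda$ on $K[X]$ by $\lambda(X^\alpha) \coloneqq T(y^\alpha)$, so that $\lambda(f(X)) = T(f)$ for $f \in B$.
For $r \in R$, we have
\[
\lambda\big( (r(X) - r)\, f(X) \big) = [T,r](f).
\]
Iterating, we see that $\lambda$ vanishes on $I^{m+1}$, where $I \subset K[X]$ is the ideal generated by all $r(X) - r$ with $r \in R$.

The ideal $I$ cuts out the points $p_\sigma$.
Indeed, for new variables $Z, U_1,\ldots,U_n$, the coefficients of the resolvent $\prod_{\sigma \in \Gamma} (Z - \sum_i U_i y_{\sigma(i)})$ lie in $R$, so the resolvent is congruent to $\prod_{\sigma \in \Gamma} (Z - \sum_i U_i X_{\sigma(i)})$ modulo $I$.
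Substituting $Z = \sum_i U_i X_i$ gives
\[
\prod_{\sigma \in \Gamma} \sum_{i=1}^n U_i \,(X_i - y_{\sigma(i)}) \equiv 0 \pmod{I}.
\]
Modulo any prime containing $I$, one of the factors vanishes, so that prime is the maximal ideal $\fq_\sigma$ of some $p_\sigma$.
Hence $I^{m+1}$ contains a power of $\bigcap \fq_\sigma$.
By Lemma~\ref{lem:hermite} and \eqref{eq:taylor}, $T$ is a finite sum
\[
T = \sum_{\sigma,\beta} a_{\sigma,\beta}\, \sigma\partial^\beta, \qquad a_{\sigma,\beta} \in K.
\]

Let $b \in B$ be a least common denominator of the $a_{\sigma,\beta}$.
If a prime $\pi$ divided $b$, then $bT$ would map $B$ into $\pi B$, and $b/\pi$ would be a common denominator by Lemma~\ref{lem:independence}.
Thus all $a_{\sigma,\beta}$ lie in $B$.
We may therefore write $T = \sum_\sigma \sigma \circ \partial_\sigma$, where $\partial_\sigma \coloneqq \sum_\beta \sigma^{-1}(a_{\sigma,\beta}) \partial^\beta \in \DD{B}{A}$.
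An expression of this form is unique, by Lemma~\ref{lem:independence} with $\pi = 0$.
Since $\tau \circ T = T$ for all $\tau \in \Gamma$, the $\partial_\sigma$ are all equal.
\end{proof}

\section{The canonical module and local cohomology}

In this section and the next two, $A = k$, so that $R = S^G$.

\begin{thm} \label{thm:canonical}
In every characteristic, $\omega_R \cong B^\Gamma_{\sign}(-c-n)$ as graded $R$-modules.
\end{thm}

\begin{proof}
Consider the ideal $J \coloneqq \Tr(B)$ of $R$.
By Lemma~\ref{lem:independence}, no prime element of $B$ divides all of $J$.
Since $B$ is factorial and finite over $R$, it follows that $\dim R/J = \dim B/JB \le n-2$.

The transfer induces a map $C \to R$, where $C$ is the $R$-module $B/\sum_{\sigma \in \Gamma} (\sigma-1)B$.
Its cokernel is $R/J$.
Its kernel is also annihilated by $J$, since for $u, b \in B$, the following holds in $C$:
\[
\Tr(u)\, b = \sum_\sigma \sigma(u)\, b = \sum_\sigma u\, \sigma^{-1}(b) = u \Tr(b).
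\]
Thus $H^{n-1}_\fn$ and $H^n_\fn$ vanish on the kernel and the cokernel.
Together with the right exactness of $H^n_\fn$, this gives
\[
H^n_\fn(R) \cong H^n_\fn(C) \cong H^n_\fn(B) \Big/ \sum_{\sigma \in \Gamma} (\sigma-1) H^n_\fn(B).
\]
So $\omega_R$ consists of those $f \in \omega_B = B(-c-n)$ with $\langle f,\sigma(\eta) \rangle = \langle f,\eta \rangle$ for all $\sigma$ and $\eta$.
By \eqref{eq:pairing}, these are the elements of $B^\Gamma_{\sign}$.
\end{proof}

\begin{cor} \label{cor:canonical}
We have $\omega_R \cong S^G_{\sign}(-n)$ if $\chr(k) \neq 2$, and $\omega_R \cong R(-c-n)$ if $\chr(k) = 2$.
\end{cor}

\begin{proof}
In the first case, use Proposition~\ref{prop:young}(c). In the second, $B^\Gamma_{\sign} = B^\Gamma = R$.
\end{proof}

\begin{cor} \label{cor:hilbert}
If $\chr(k) \neq 2$, then $H^n_\fm(S)^G \simeq H^n_\fn(R)$, and the common Hilbert function is the same as over $\QQ$.
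If $\chr(k) = 2$, then $H^n_\fm(S)^G \simeq H^n_\fn(R)(-c)$.
\end{cor}

\begin{proof}
By \eqref{eq:action}, the $k$-linear map $x^\alpha \mapsto \eta_\alpha$ identifies $[S^G_{\sign}]_j$ with $[H^n_\fm(S)^G]_{-j-n}$.
By Corollary~\ref{cor:canonical}, the same space $[S^G_{\sign}]_j$ is dual to $[H^n_\fn(R)]_{-j-n}$ if $\chr(k) \neq 2$, and to $[H^n_\fn(R)]_{-j-n-c}$ if $\chr(k) = 2$.
In the former case, its dimension is the same as over $\QQ$ by \S\ref{ssec:orbits}.
\end{proof}

\begin{cor} \label{cor:a}
If $\chr(k) \neq 2$, then $a(R) = a(S_\QQ^G) = \deg \Hilb(R)$.
If $\chr(k) = 2$, then $a(R) = -(c+n)$.
\end{cor}

\begin{proof}
Given the two preceding corollaries, it remains to show that $a(R) = \deg \Hilb(R)$ when $\chr(k) \neq 2$.
We use the reciprocity in Molien's formula, as in \cite{Stanley}.
Since $\det(1 - t^{-1}\sigma) = (-t)^{-n} \sign(\sigma) \det(1 - t\sigma^{-1})$, equation \eqref{eq:molien} gives
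\[
\Hilb(R,t^{-1}) = (-t)^n \Hilb(S^G_{\sign},t) = (-1)^n \Hilb(\omega_R,t).
\]
The order of vanishing at $t = 0$ is $-\deg \Hilb(R)$ on the left, and $-a(R)$ on the right.
\end{proof}

\section{The quasi-Gorenstein property}

\begin{thm} \label{thm:qgor}
In every characteristic, the following are equivalent:
\begin{enumerate}[label=(\alph*), nosep]
\item $R$ is quasi-Gorenstein;
\item the character $\sign \colon \Gamma \to k^\times$ is trivial;
\item $a(R) = -(c+n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (b) says that $B^\Gamma_{\sign}$ contains a nonzero constant.
By Theorem~\ref{thm:canonical}, it is equivalent to (c) and implies (a).
Assume (a), so that $B^\Gamma_{\sign} = Rf$ for some nonzero $f$.
The operator $\sum_{\sigma \in \Gamma} \sign(\sigma)\sigma$ maps $B$ into $B^\Gamma_{\sign} \subset fB$.
By Lemma~\ref{lem:independence}, $f$ has no prime factor, and so is a constant.
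\end{proof}

\begin{cor} \label{cor:qgor}
If $\chr(k) = 2$, then $R$ is quasi-Gorenstein.
Otherwise, $R$ is quasi-Gorenstein if and only if $S_\QQ^G$ is, if and only if the first series in \eqref{eq:molien} has degree $-(c+n)$.
\end{cor}

\begin{proof}
Condition (b) always holds in characteristic two.
Over any other field, including $\QQ$, it says that $\Gamma \subset \alt_n$.
The last equivalence follows from (c) and Corollary~\ref{cor:a}.
\end{proof}

\section{The direct summand property}

\begin{thm} \label{thm:split}
The inclusion $R \subset S$ splits $R$-linearly if and only if $\chr(k) \nmid \md{G/N}$.
\end{thm}

\begin{proof}
Note that $\md{G/N} = \md{\Gamma}$.
If this is nonzero in $k$, compose the splitting $S \to B$ of Proposition~\ref{prop:young}(d) with $\md{\Gamma}^{-1} \Tr$.

Conversely, a splitting restricts to an $R$-linear map $B \to R$ that sends $1$ to $1$.
This map is a differential operator of order zero, so it equals $\Tr \circ\, \partial$ for some $\partial$ by Theorem~\ref{thm:transfer}.
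Hence $1 = \Tr(b)$ with $b \coloneqq \partial(1) \in B$.
Taking constant terms gives $1 = \md{\Gamma}\, b(0)$.
\end{proof}

\section{Differential operators}

We return to the case where $A$ is either $\ZZ$ or a field.
An operator in $(\DD{B}{A})^\Gamma$ commutes with $\Gamma$, and so restricts to a differential operator on $R$.

\begin{thm} \label{thm:operators}
Restriction is an isomorphism $(\DD{B}{A})^\Gamma \to \DD{R}{A}$.
\end{thm}

\begin{proof}
If an invariant operator $\partial$ vanishes on $R$, then $\Tr \circ\, \partial = \partial \circ \Tr = 0$, so $\partial = 0$ by the uniqueness in Theorem~\ref{thm:transfer}.

Given $\delta \in \DD{R}{A}$, the same theorem gives $\delta \circ \Tr = \Tr \circ\, \partial$ for a unique $\partial \in \DD{B}{A}$.
For $\tau \in \Gamma$, we have $\Tr \circ\, \tau = \Tr$, so $\tau\partial\tau^{-1}$ satisfies this equation too.
Thus $\partial$ is invariant, and $\delta \circ \Tr = \partial \circ \Tr$.
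The differential operator $\varepsilon \coloneqq \delta - \partial|_R$, of order at most $m$ say, therefore vanishes on the ideal $\Tr(B)$.
By Lemma~\ref{lem:independence}, this ideal contains some $u \neq 0$.
The $(m+1)$-fold commutator of $\varepsilon$ with $u$ is zero, so for each $r \in R$,
\[
0 = \sum_{j=0}^{m+1} \binom{m+1}{j} (-u)^j\, \varepsilon(u^{m+1-j} r) = (-u)^{m+1} \varepsilon(r).
\]
Hence $\varepsilon = 0$.
\end{proof}

\begin{cor} \label{cor:lift}
For every field $k$, the natural map $\DD{S_\ZZ^G}{\ZZ} \otimes_\ZZ k \to \DD{S^G}{k}$ is an isomorphism.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:operators} and \S\ref{ssec:orbits}, the restrictions of the $\Gamma$-orbit sums of the operators $y^\alpha \partial^\beta$ form an $A$-basis of $\DD{S_A^G}{A}$, both for $A = \ZZ$ and for $A = k$.
The natural map sends each element of the first basis to the corresponding element of the second.
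\end{proof}

\end{document}
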